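\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_p}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf\Large $\Gamma$-Convergence of Weak-Type Nonlocal Functionals\\
on Bounded Domains: A Proof without Blow-Up%
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 49J45; Secondary 46E35, 26B30.\endgraf
{\it Key words and phrases.} Gamma-convergence, nonlocal functional,
cell formula, difference quotient, total variation.}}
\author{Claude}
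\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in[1,\infty)$ and $\gamma\in(0,\infty)$. Lin, Yang, Yang, Yuan, and
Zhang recently proved that, on a bounded Lipschitz domain, the weak-type
nonlocal functionals $G_{\lambda,p,\gamma}$ $\Gamma$-converge in $L^p$, as
$\lambda\to\infty$, to a positive multiple of the Sobolev energy if $p>1$ and
of the total variation if $p=1$, the multiple being given by a cell formula.
This article gives a short, self-contained proof of their theorem, in which one
tiling estimate yields both inequalities. Besides producing recovery
sequences, the estimate bounds from below the energy of an arbitrary function
on a box. Averaging that bound over the translates of a flat box gives the
sharp $\Gamma$-liminf inequality for all $p\in[1,\infty)$ at once. No blow-up,
covering theorem, or fine property of $BV$ functions is needed.
\end{abstract}

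\tableofcontents

\section{Introduction}

Let $N\ge1$, $p\in[1,\infty)$, and $\gamma\in(0,\infty)$. Given a bounded open
set $\Omega\subset\R^N$ and $u\in L^p(\Omega)$, write
\begin{align*}
\E(u;\Omega):=\begin{cases}
\displaystyle\int_\Omega|\nabla u|^p\,dx,
 &p\in(1,\infty)\text{ and }u\in W^{1,p}(\Omega),\\[2mm]
|Du|(\Omega),&p=1\text{ and }u\in BV(\Omega),\\[1mm]
\infty,&\text{otherwise},
\end{cases}
\end{align*}
where $|Du|$ is the total variation of the distributional gradient of $u$.

Bourgain, Brezis, and Mironescu \cite{bbm} recovered the Sobolev energy as a
limit of double integrals of difference quotients. Brezis, Van Schaftingen,
and Yung \cite{bvy} found that it can also be recovered from the size of the
sets where such quotients are large. Their formula was extended by Brezis et
al.\ \cite{bsvy} to a one-parameter family which, for $\gamma>0$, can be
normalized as
\begin{align*}
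G_{\lambda,p,\gamma}(u;\Omega):=\lambda\iint_{\Omega\times\Omega}
\mathbf 1_{\{x\ne y,\ |u(x)-u(y)|^p\ge\lambda|x-y|^{p+\gamma}\}}\,
|x-y|^{\gamma-N}\,dx\,dy,\qquad\lambda\in(0,\infty).
\end{align*}
Whether these functionals $\Gamma$-converge to a multiple of $\E$ as
$\lambda\to\infty$ was asked in \cite[Section~7C]{bsvy} for the whole space
and, with $\gamma=N$, in \cite[Open Problem~9.3]{b23} for bounded domains.

The analogous question had been settled by Ponce \cite{p04} for the
functionals of \cite{bbm}, and by Nguyen \cite{n11} for $\gamma=-p$ and
$\lambda\to0^+$; Nguyen's constant was later computed by Antonucci et al.\
\cite{agmp}. For $\gamma>0$, Gobbino and Picenni \cite{gp} bounded the
$\Gamma$-liminf from below by a positive multiple of $\E$, and Dai et al.\
\cite{dyyz} gave a more elementary proof of such a bound. The $\Gamma$-limit
itself was obtained by Lin et al.\ \cite{l1}, who then extended their result to
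negative $\gamma$ and to the whole space in \cite{l2}. To state it, let
$Q_0:=(-\frac12,\frac12)^N$, $\ell(x):=x_N$, and
\begin{align}\label{cell}
C^{\rm cell}_{N,p,\gamma}:=\inf\left\{\liminf_{j\to\infty}
G_{\lambda_j,p,\gamma}(v_j;Q_0):\ \lambda_j\to\infty,\ \
v_j\to\ell\text{ in }L^p(Q_0)\right\}.
\end{align}
The purpose of this article is to give a simpler proof of the following
theorem, which is \cite[Theorem~1.1]{l1}.

\begin{theorem}\label{main}
Let $N\ge1$, $p\in[1,\infty)$, and $\gamma\in(0,\infty)$, and let
$\Omega\subset\R^N$ be a bounded Lipschitz domain (a bounded open interval if
$N=1$). Then $C^{\rm cell}_{N,p,\gamma}\in(0,\infty)$, and the $\Gamma$-limit of
$G_{\lambda,p,\gamma}(\cdot;\Omega)$ in $L^p(\Omega)$, as $\lambda\to\infty$,
exists and equals $C^{\rm cell}_{N,p,\gamma}\E(\cdot;\Omega)$. That is, for
every sequence $\lambda_j\to\infty$ and every $u\in L^p(\Omega)$,
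\begin{enumerate}[{\rm(i)}]
\item every sequence $u_j\to u$ in $L^p(\Omega)$ satisfies
$\displaystyle\liminf_{j\to\infty}G_{\lambda_j,p,\gamma}(u_j;\Omega)
\ge C^{\rm cell}_{N,p,\gamma}\E(u;\Omega)$;
\item some sequence $u_j\to u$ in $L^p(\Omega)$ satisfies
$\displaystyle\limsup_{j\to\infty}G_{\lambda_j,p,\gamma}(u_j;\Omega)
\le C^{\rm cell}_{N,p,\gamma}\E(u;\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The regularity of $\partial\Omega$ enters only through the density statement in
Lemma~\ref{density}; in particular, (i) holds on every bounded open set. As in
\cite{l1,l2}, the constant is characterized by \eqref{cell} and is not computed.
\end{remark}

Most of the work in \cite{l1} goes into (i) for $p=1$, and \cite{l2} follows
the same route. There, $Du$ is split into its absolutely continuous, jump, and
Cantor parts, and each part is blown up to a monotone profile of one variable.
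A second gluing and tiling construction, based on a weak-type estimate from
\cite{bsvy}, compares such profiles with $\ell$. A Morse covering theorem then
assembles the local bounds. The case $p>1$ has a separate blow-up proof.

The following two observations replace all of these steps.

The first is that the tile used for the \emph{upper bound} need not be a
near-minimizer in \eqref{cell}. Any function $v$ on any box $P$ can be used, at
the price of an error that involves $v-\ell$ only near $\partial P$
(Proposition~\ref{tiling}). Since no tiling can beat the cell constant, this
gives, for every $v$,
\begin{align}\label{idea}
C^{\rm cell}_{N,p,\gamma}|P|\le\text{(energy of $v$ on $P$)}
+\text{(mismatch between $v$ and $\ell$ near $\partial P$)},
\end{align}
up to a factor arbitrarily close to $1$; see \eqref{box0}. Inside $P$, the
function $v$ may be far from affine and may, for instance, jump.

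The second is that the \emph{lower bound} follows by averaging \eqref{idea}
over all translates of a small flat box. In each translate, $u$ is compared
with the affine function of $x_N$ that agrees with $u$ at both ends of a
vertical edge. After integration, the mismatch is controlled by $L^p$ norms of
difference quotients of $u$, which obey the same estimate in $BV$ as in
$W^{1,p}$. It is small wherever $Du$ is nearly vertical, and $\Omega$ can be
almost exhausted by finitely many open sets on which $Du$ has nearly constant
direction.

Several ingredients are borrowed. Filling a piecewise affine function with
rescaled cells goes back, in this context, to Nguyen \cite{n11}, and the
cutoff identity and the choice of scales in Proposition~\ref{tiling} are those
of \cite[Lemma~3.4 and Proposition~3.7]{l1}. Lemma~\ref{coercive} is, apart
from the constant, the result of \cite{gp}. It is reproved here by a shortened
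form of the dyadic iteration of truncated differences in \cite{dyyz}. For local
functionals, estimates in terms of a boundary mismatch and boxes flattened in
the direction of $Du$ are familiar tools of the blow-up method; see Ambrosio
and Dal Maso \cite{adm} and Bouchitt\'e et al.\ \cite{bfm}. Averaging over the
position of a grid appears in Gobbino \cite{g98} and in \cite{gp}. None of the
results of these articles is assumed below: only textbook facts on Sobolev and
$BV$ functions are used.

Section~\ref{s2} collects elementary properties of the functionals and shows
that the cell constant is positive. Section~\ref{s3} contains the tiling
estimate and the proof of Theorem~\ref{main}(ii). Section~\ref{s4} derives
Theorem~\ref{main}(i) from the same estimate.

We close with some notation. The parameters $N$, $p$, and $\gamma$ are fixed
from now on, and we abbreviate $G_\lambda:=G_{\lambda,p,\gamma}$ and
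$C_*:=C^{\rm cell}_{N,p,\gamma}$. The symbol $\lesssim$ hides constants that
depend only on these three parameters. A pair $(x,y)$ with $x\ne y$ is
\emph{$\lambda$-active} for $u$ if $|u(x)-u(y)|^p\ge\lambda|x-y|^{p+\gamma}$.
We write $e_N:=(0,\ldots,0,1)$, $\mathcal O(N)$ for the orthogonal group, and
$|A|$ for the Lebesgue measure of $A$. For an open set $U$ and $h\in\R^N$,
$U[h]$ is the set of all $x$ such that the closed segment from $x$ to $x+h$
lies in $U$. A \emph{box} is a product $P$ of $N$ bounded nonempty open
intervals, and its \emph{collar} of width $\delta$ is
\begin{align*}
S_\delta:=\{z\in P:\ \dist(z,\partial P)<\delta\}.
\end{align*}
Finally, let $\kappa:=2\mathcal H^{N-1}(\mathbb S^{N-1})/\gamma$ and, for
$\alpha\in(0,1)$, let $K_\alpha:=2^p\kappa/(1-\alpha)^p$.

\section{Preliminary}\label{s2}

We begin with three direct consequences of the definition of $G_\lambda$.

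\begin{lemma}\label{basic}
Let $U\subset\R^N$ be open, $v:U\to\R$ measurable, and $\lambda\in(0,\infty)$.
\begin{enumerate}[{\rm(i)}]
\item If $u(x_0+rRz)=b+arv(z)$ for all $z\in U$, where $x_0\in\R^N$, $r>0$,
$R\in\mathcal O(N)$, $a\ne0$, and $b\in\R$, then
\begin{align*}
G_\lambda(u;x_0+rRU)=|a|^pr^NG_{\lambda r^\gamma/|a|^p}(v;U).
\end{align*}
\item Replacing $v$ by $\max\{-H,\min\{v,H\}\}$, with $H>0$, does not increase
$G_\lambda(v;U)$. If the open sets $U_1,\ldots,U_n\subset U$ are disjoint, then
$\sum_iG_\lambda(v;U_i)\le G_\lambda(v;U)$.
\item For any measurable $g:U\to[0,\infty)$,
\begin{align*}
\lambda\iint_{U\times U}
\mathbf 1_{\{\max\{g(x),g(y)\}^p\ge\lambda|x-y|^\gamma\}}\,
|x-y|^{\gamma-N}\,dx\,dy\le\kappa\int_Ug^p\,dx.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. Part (ii) holds because truncation creates
no active pair and the sets $U_i\times U_i$ are disjoint. Part (iii) follows by
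symmetry from the identity
$\lambda\int_{\{\lambda|h|^\gamma\le g(x)^p\}}|h|^{\gamma-N}\,dh
=\frac\kappa2g(x)^p$.
\end{proof}

The next lemma identifies the domain of the $\Gamma$-limit.

\begin{lemma}\label{coercive}
Let $\Omega\subset\R^N$ be a bounded open set, $\lambda_j\to\infty$, and
$u_j\to u$ in $L^p(\Omega)$. Then
\begin{align}\label{coarse}
\E(u;\Omega)\lesssim\liminf_{j\to\infty}G_{\lambda_j}(u_j;\Omega).
\end{align}
Moreover, $0<C_*\le\kappa$.
\end{lemma}

\begin{proof}
Fix $v\in L^p(\Omega)$ and $\lambda>0$. For $h\ne0$, let
$q_hv(x):=|v(x+h)-v(x)|^p/|h|^p$ and
\begin{align*}
A(h):=\int_{\Omega[h]}\min\{q_hv,\lambda|h|^\gamma\}\,dx,\qquad
B(h):=\lambda|h|^\gamma
\left|\{x\in\Omega[h]:\ q_hv(x)\ge\lambda|h|^\gamma\}\right|.
\end{align*}
If $x\in\Omega[2h]$, then $x,x+h\in\Omega[h]$ and, by convexity,
$q_{2h}v(x)\le\frac12[q_hv(x)+q_hv(x+h)]$. The points $x$ for which both
$q_hv(x)$ and $q_hv(x+h)$ are less than $\lambda|h|^\gamma$ therefore
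contribute at most $A(h)$ to $A(2h)$. The other points form a set of measure at
most $2B(h)/(\lambda|h|^\gamma)$, on which the integrand of $A(2h)$ is at most
$2^\gamma\lambda|h|^\gamma$. Hence
\begin{align*}
A(2h)\le A(h)+2^{\gamma+1}B(h).
\end{align*}
Since $A(h)\le\lambda|h|^\gamma|\Omega|\to0$ as $h\to0$, iteration gives
$A(h)\le2^{\gamma+1}\sum_{k\ge1}B(2^{-k}h)$. The measure $|h|^{-N}dh$ is
invariant under dilations, so, for any $r>0$,
\begin{align*}
\int_{r<|h|<2r}A(h)\,\frac{dh}{|h|^N}
\le2^{\gamma+1}\int_{\R^N}B(h)\,\frac{dh}{|h|^N}
\le2^{\gamma+1}G_\lambda(v;\Omega).
\end{align*}
Apply this with $(v,\lambda)=(u_j,\lambda_j)$, along a subsequence that
realizes the limit inferior in \eqref{coarse} and converges almost everywhere.
Fatou's lemma yields
\begin{align}\label{annulus}
\int_{r<|h|<2r}\int_{\Omega[h]}q_hu\,dx\,\frac{dh}{|h|^N}
\le2^{\gamma+1}\liminf_{j\to\infty}G_{\lambda_j}(u_j;\Omega).
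\end{align}
Now fix $\rho\in C_{\rm c}^\infty(\{1<|h|<2\})$ with integral $1$. For
$x\in\Omega$ with $\dist(x,\partial\Omega)>2r$, let
$u^r(x):=\int u(x+rh)\rho(h)\,dh$. As $\int\nabla\rho\,dh=0$, H\"older's
inequality gives
\begin{align*}
|\nabla u^r(x)|^p
=\left|\int\frac{u(x+rh)-u(x)}{r}\,\nabla\rho(h)\,dh\right|^p
\lesssim\int_{r<|h|<2r}q_hu(x)\,\frac{dh}{|h|^N}.
\end{align*}
Integrate in $x$, use \eqref{annulus}, and let $r\to0^+$. Since $u^r\to u$ in
$L^p_{\rm loc}(\Omega)$, the lower semicontinuity of the Sobolev energy and of
the total variation gives \eqref{coarse}.

Taking $\Omega=Q_0$ and $u=\ell$ in \eqref{coarse}, we obtain $C_*>0$.
Lemma~\ref{basic}(iii) with $g=1$ gives $G_\lambda(\ell;Q_0)\le\kappa$, and
hence $C_*\le\kappa$.
\end{proof}

\section{The Gamma-Limsup Inequality}\label{s3}

This section is devoted to part (ii) of Theorem~\ref{main}, which is trivial
when $\E(u;\Omega)=\infty$.

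\begin{theorem}\label{limsup}
Let $\Omega$ be as in Theorem~\ref{main}, $\lambda_j\to\infty$, and
$u\in L^p(\Omega)$ with $\E(u;\Omega)<\infty$. Then there are $u_j\to u$ in
$L^p(\Omega)$ such that
$\limsup_{j\to\infty}G_{\lambda_j}(u_j;\Omega)\le C_*\E(u;\Omega)$.
\end{theorem}

The proof is given in Subsection~\ref{s32}, after the construction on which the
whole article rests.

\subsection{Tiling Piecewise Affine Functions with an Arbitrary Cell}

\begin{definition}\label{adm}
Let $\Omega\subset\R^N$ be a bounded open set. A Lipschitz function
$w:\R^N\to\R$ is \emph{admissible} on $\Omega$ if there are finitely many
disjoint nonempty open sets $D_i\subset\Omega$, covering $\Omega$ up to a null
set, such that $w$ coincides on each $D_i$ with an affine function of gradient
$\xi_i\ne0$.
\end{definition}

\begin{proposition}\label{tiling}
Let $w$ be admissible on a bounded open set $\Omega$, with Lipschitz constant
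$M$. Let $P$ be a box, $\delta>0$, and $\alpha\in(0,1)$. There is $\Lambda_0>0$
with the following property. For any $\Lambda\ge\Lambda_0$ and any
$v\in L^p(P)$, there are measurable functions $w_\lambda$ that converge to $w$
uniformly on $\Omega$ as $\lambda\to\infty$ and satisfy
\begin{align}\label{tilingest}
\limsup_{\lambda\to\infty}G_\lambda(w_\lambda;\Omega)
\le\frac{G_\Lambda(v;P)}{\alpha^p|P|}\int_\Omega|\nabla w|^p\,dx
+K_\alpha M^p\frac{|\Omega|}{|P|}
\int_{S_\delta}\left(1+\frac{|v-\ell|}{\delta}\right)^pdz.
\end{align}
\end{proposition}

\begin{proof}
Let $H:=\sup_P|\ell|$ and choose $\Lambda_0$ so that
\begin{align}\label{L0}
\Lambda_0\,\delta^\gamma\min_i|\xi_i|^p
>\left[2M\left(1+\frac{2H}\delta\right)\right]^p.
\end{align}
Truncating $v$ at $\pm H$ increases neither $G_\Lambda(v;P)$ nor $|v-\ell|$, so
we may assume that $|v-\ell|\le2H$.

\smallskip
\emph{Step 1: Construction of $w_\lambda$.}
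For each $i$, choose $R_i\in\mathcal O(N)$ with $R_ie_N=\xi_i/|\xi_i|$, and
define $r_i>0$ by
\begin{align}\label{scale}
\alpha^p\lambda r_i^\gamma=|\xi_i|^p\Lambda.
\end{align}
Cover $\R^N$, up to a null set, by a grid of disjoint translates of $r_iR_iP$,
and call those contained in $D_i$ \emph{tiles}. Since $D_i$ is open and bounded
and $r_i\to0$, the part of $\Omega$ outside all tiles has measure tending to
$0$ as $\lambda\to\infty$.

Write the points of a tile $T\subset D_i$ as $x=x_T+r_iR_iz$ with $z\in P$.
Then $w(x)=b_T+|\xi_i|r_i\ell(z)$ for some constant $b_T$. On $T$, define
\begin{align*}
v_T(x)&:=b_T+|\xi_i|r_iv(z),&
\eta(x)&:=\min\left\{1,\frac{\dist(x,\partial T)}{\delta r_i}\right\},\\
w_\lambda&:=w+\eta\,(v_T-w),&
g(x)&:=M\left(1+\frac{|v(z)-\ell(z)|}\delta\right).
\end{align*}
Outside the tiles, let $w_\lambda:=w$ and $g:=M$. Since $|\xi_i|\le M$, we have
$|w_\lambda-w|\le2HM\max_ir_i\to0$ and
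\begin{align}\label{vg}
|v_T-w|\le\delta r_i\,(g-M)\quad\text{on }T.
\end{align}
Call $\{x\in T:\eta(x)=1\}$, which is the image of $P\setminus S_\delta$, the
\emph{core} of $T$. Let $\widetilde g:=0$ on the cores and $\widetilde g:=g$ on
the rest of $\Omega$.

\smallskip
\emph{Step 2: Active pairs.}
We claim that any pair $(x,y)\in\Omega\times\Omega$ that is $\lambda$-active
for $w_\lambda$ either lies in $T\times T$ for some tile $T$ and is
$\alpha^p\lambda$-active for $v_T$, or satisfies
\begin{align}\label{alt}
2\max\{\widetilde g(x),\widetilde g(y)\}
\ge(1-\alpha)\lambda^{1/p}|x-y|^{\gamma/p}.
\end{align}

Suppose first that $x$ and $y$ lie in the same tile $T\subset D_i$. If both are
in its core, then $w_\lambda=v_T$ at both points and the first alternative
holds. Otherwise, we may assume by symmetry that $y$ is not in the core. We have
\begin{align*}
w_\lambda(x)-w_\lambda(y)
&=\eta(x)[v_T(x)-v_T(y)]+[1-\eta(x)][w(x)-w(y)]\\
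&\quad+[\eta(x)-\eta(y)][v_T(y)-w(y)].
\end{align*}
As $\eta$ is $(\delta r_i)^{-1}$-Lipschitz on $T$, this and \eqref{vg} give
\begin{align*}
\lambda^{1/p}|x-y|^{1+\gamma/p}\le|w_\lambda(x)-w_\lambda(y)|
\le|v_T(x)-v_T(y)|+\widetilde g(y)|x-y|,
\end{align*}
which implies one of the two alternatives.

Suppose next that no tile contains both points. If $x$ lies in a tile $T$, then
$\dist(x,\partial T)\le|x-y|$, so \eqref{vg} gives
$|w_\lambda(x)-w(x)|\le[g(x)-M]|x-y|$. This bound is trivial if $x$ lies in no
tile, and the same applies to $y$. Therefore
\begin{align}\label{cross}
\lambda^{1/p}|x-y|^{\gamma/p}\le\frac{|w_\lambda(x)-w_\lambda(y)|}{|x-y|}
\le g(x)+g(y)\le2M\left(1+\frac{2H}\delta\right).
\end{align}
If $x$ or $y$ were in the core of a tile in $D_i$, then $|x-y|\ge\delta r_i$,
and \eqref{scale} would give
$\lambda|x-y|^\gamma\ge\Lambda\delta^\gamma|\xi_i|^p$. By \eqref{L0}, this
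contradicts \eqref{cross}. Thus $g=\widetilde g$ at both points, and
\eqref{cross} implies \eqref{alt}. The claim follows.

\smallskip
\emph{Step 3: The energy.}
By the claim and Lemma~\ref{basic}(iii), applied to
$2\widetilde g/(1-\alpha)$,
\begin{align*}
G_\lambda(w_\lambda;\Omega)\le\alpha^{-p}\sum_TG_{\alpha^p\lambda}(v_T;T)
+K_\alpha\int_\Omega\widetilde g^{\,p}\,dx.
\end{align*}
For a tile $T\subset D_i$, Lemma~\ref{basic}(i), \eqref{scale}, and the
equality $r_i^N=|T|/|P|$ give
\begin{align*}
G_{\alpha^p\lambda}(v_T;T)=|\xi_i|^p\frac{|T|}{|P|}G_\Lambda(v;P)
\quad\text{and}\quad
\int_T\widetilde g^{\,p}\,dx=M^p\frac{|T|}{|P|}
\int_{S_\delta}\left(1+\frac{|v-\ell|}\delta\right)^pdz.
\end{align*}
Outside the tiles, $\widetilde g=M$ on a set whose measure tends to $0$.
Summing over the tiles, we obtain \eqref{tilingest}.
\end{proof}

\subsection{Proof of Theorem~\ref{limsup}}\label{s32}

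We need the following standard approximation.

\begin{lemma}\label{density}
Let $\Omega$ and $u$ be as in Theorem~\ref{limsup}. There are admissible
functions $w_k$ such that $w_k\to u$ in $L^p(\Omega)$ and
$\E(w_k;\Omega)\to\E(u;\Omega)$.
\end{lemma}

\begin{proof}
Any $u\in BV(\Omega)$ is the $L^1$ limit of functions $f_k\in W^{1,1}(\Omega)$
with $\int_\Omega|\nabla f_k|\,dx\to|Du|(\Omega)$ \cite[Theorem~3.9]{afp}. It
therefore suffices to show that admissible functions are dense in
$W^{1,p}(\Omega)$. Since $\Omega$ is Lipschitz, the restrictions of functions
in $C_{\rm c}^\infty(\R^N)$ are dense in $W^{1,p}(\Omega)$ \cite[Chapter~4]{eg}.
Each of these is the $W^{1,\infty}$ limit of its piecewise affine interpolants
$w$ on uniform simplicial grids. Finally, $w+\varepsilon\ell$ is admissible for
all but finitely many $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limsup}]
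Let $\mathcal A$ be the set of all $(f,t)\in L^p(\Omega)\times\R$ for which
some sequence $f_j\to f$ in $L^p(\Omega)$ satisfies
$\limsup_{j\to\infty}G_{\lambda_j}(f_j;\Omega)\le t$. This set is closed.
Indeed, let $(f^k,t^k)\in\mathcal A$ converge to $(f,t)$, with associated
sequences $\{f^k_j\}_j$. Choose $J_1<J_2<\cdots$ so that
$\|f_j^k-f^k\|_{L^p(\Omega)}\le\frac1k$ and
$G_{\lambda_j}(f^k_j;\Omega)\le t^k+\frac1k$ for $j\ge J_k$, and take
$f_j:=f_j^k$ for $J_k\le j<J_{k+1}$.

By Lemma~\ref{density}, it is thus enough to show that
$(w,C_*\E(w;\Omega))\in\mathcal A$ for every admissible $w$. By \eqref{cell},
there are $\Lambda_k\to\infty$ and $v_k\to\ell$ in $L^p(Q_0)$ with
$G_{\Lambda_k}(v_k;Q_0)\le C_*+\frac1k$. Apply Proposition~\ref{tiling} with
$P=Q_0$, $\Lambda=\Lambda_k$, and $v=v_k$, and let $k\to\infty$. Since
$\mathcal A$ is closed,
\begin{align*}
\left(w,\ \alpha^{-p}C_*\E(w;\Omega)+K_\alpha M^p|\Omega||S_\delta|\right)
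\in\mathcal A.
\end{align*}
Letting first $\delta\to0^+$ and then $\alpha\to1^-$ finishes the proof.
\end{proof}

\section{The Gamma-Liminf Inequality}\label{s4}

We turn to part (i) of Theorem~\ref{main}. The cases $p=1$ and $p>1$ are
treated together.

\begin{theorem}\label{liminf}
Let $\Omega\subset\R^N$ be a bounded open set, $\lambda_j\to\infty$, and
$u_j\to u$ in $L^p(\Omega)$. Then
$\liminf_{j\to\infty}G_{\lambda_j}(u_j;\Omega)\ge C_*\E(u;\Omega)$.
\end{theorem}

The proof is completed in Subsection~\ref{s43}. Throughout this section,
$\Omega$, $\lambda_j$, $u_j$, and $u$ are as in this statement, and $u$ is
identified with a real-valued Borel representative. By Lemma~\ref{coercive}, we
may and do assume that $\E(u;\Omega)<\infty$.

\subsection{A Lower Bound on Boxes}

Read as an upper bound for $C_*$, Proposition~\ref{tiling} gives the following
estimate.

\begin{lemma}\label{box}
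Let $P$ be a box, $\delta>0$, and $\alpha\in(0,1)$. If $r>0$ and
$x+rP\subset\Omega$, then, for any $a,b\in\R$,
\begin{align*}
\alpha^pC_*|a|^p\le\liminf_{j\to\infty}\frac{G_{\lambda_j}(u_j;x+rP)}{|rP|}
+\frac{K_\alpha}{|P|}\int_{S_\delta}
\left[|a|+\frac1\delta\left|\frac{u(x+rz)-b}r-az_N\right|\right]^pdz.
\end{align*}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{tiling} to $w=\ell$ on $Q_0$. By \eqref{cell}, the
left-hand side of \eqref{tilingest} is then at least $C_*$. Hence, for any
$\Lambda\ge\Lambda_0$ and any $v\in L^p(P)$,
\begin{align}\label{box0}
\alpha^pC_*|P|\le G_\Lambda(v;P)
+K_\alpha\int_{S_\delta}\left(1+\frac{|v-\ell|}\delta\right)^pdz.
\end{align}
We may assume that $a\ne0$. For large $j$, use \eqref{box0} with
$\Lambda=\lambda_jr^\gamma/|a|^p$ and $v(z)=[u_j(x+rz)-b]/(ar)$, and multiply
by $|a|^p/|P|$. By Lemma~\ref{basic}(i), the first term on the right becomes
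$G_{\lambda_j}(u_j;x+rP)/|rP|$. The second converges as $j\to\infty$ to the
last term of the statement, because $u_j\to u$ in $L^p(\Omega)$.
\end{proof}

\subsection{A Lower Bound in a Fixed Direction}

If $p>1$, let $d\mu:=|\nabla u|^p\,dx$ and write $\nabla u=\nu|\nabla u|$. If
$p=1$, let $\mu:=|Du|$ and let $Du=\nu|Du|$ be the polar decomposition. In both
cases, $\nu:\Omega\to\mathbb S^{N-1}$ is a Borel map and $\mu$ is a finite
Radon measure with $\mu(\Omega)=\E(u;\Omega)$.

For an open set $U\subset\Omega$ and $h\in\R^N$, the quantity
$(\int_U|h\cdot\nu|^p\,d\mu)^{1/p}$ is the $L^p(U)$ norm of $h\cdot\nabla u$ if
$p>1$, and the total variation of $h\cdot Du$ on $U$ if $p=1$. We use the usual
bound on translations,
\begin{align}\label{transl}
\int_{U[h]}|u(x+h)-u(x)|^p\,dx\le\int_U|h\cdot\nu|^p\,d\mu.
\end{align}
It follows from the fundamental theorem of calculus for smooth functions and by
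mollification in general.

\begin{proposition}\label{direction}
Let $\alpha,\delta\in(0,1)$, let $U\subset\Omega$ be open, and let
$\theta\in\mathbb S^{N-1}$. Then
\begin{align*}
\alpha^pC_*\mu(U)\le\liminf_{j\to\infty}G_{\lambda_j}(u_j;U)
+cK_\alpha\left[\delta\mu(U)+\delta^{-p(p+1)}\int_U|\nu-\theta|\,d\mu\right],
\end{align*}
where $c$ depends only on $N$ and $p$.
\end{proposition}

\begin{proof}
After an orthogonal change of variables, we may assume that $\theta=e_N$. Let
\begin{align*}
\beta:=\int_U|\nu-e_N|\,d\mu,\qquad L:=\delta^{-p},\qquad
P:=(0,L)^{N-1}\times(0,1),
\end{align*}
where $P=(0,1)$ if $N=1$. For $r>0$, let
$V_r:=\{x:\ x+r\overline P\subset U\}$. For $x\in V_r$ and $z=(z',t)\in P$,
define
\begin{align*}
a_r(x):=\frac{u(x+re_N)-u(x)}r\quad\text{and}\quad
\varphi_r(x,z):=\frac{u(x+rz)-u(x)}r-t\,a_r(x).
\end{align*}

\emph{Step 1: Averaging over translates.}
A given pair of points of $U$ is contained in $x+rP$ only for $x$ in a set of
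measure at most $|rP|$. Hence, by Fubini's theorem,
\begin{align*}
\int_{V_r}G_{\lambda_j}(u_j;x+rP)\,dx\le|rP|\,G_{\lambda_j}(u_j;U).
\end{align*}
For each $x\in V_r$, apply Lemma~\ref{box} with $a=a_r(x)$ and $b=u(x)$.
Integrating in $x$ and using Fatou's lemma, we find that
\begin{align}\label{avg}
\alpha^pC_*\int_{V_r}|a_r|^p\,dx\le\liminf_{j\to\infty}G_{\lambda_j}(u_j;U)
+\frac{K_\alpha}{|P|}\int_{S_\delta}I_r(z)\,dz,
\end{align}
where $I_r(z):=\int_{V_r}[\,|a_r(x)|+\delta^{-1}|\varphi_r(x,z)|\,]^p\,dx$.

\smallskip
\emph{Step 2: The mismatch.}
We have
\begin{align*}
r\varphi_r(x,z)&=[u(x+rz)-u(x+rte_N)]+(1-t)[u(x+rte_N)-u(x)]\\
&\quad-t[u(x+re_N)-u(x+rte_N)].
\end{align*}
Each bracket is an increment of $u$ along a segment in
$x+r\overline P\subset U$, so \eqref{transl} applies to it. The first segment
is horizontal, and
\begin{align*}
|(z',0)\cdot\nu|^p\le|z'|^p\min\{1,|\nu-e_N|\}^p\le(\sqrt NL)^p|\nu-e_N|.
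\end{align*}
The other two have lengths $rt$ and $r(1-t)$. Consequently,
\begin{align*}
\|\varphi_r(\cdot,z)\|_{L^p(V_r)}\le\sqrt NL\beta^{1/p}+2t(1-t)\mu(U)^{1/p}.
\end{align*}
Since also $\|a_r\|_{L^p(V_r)}\le\mu(U)^{1/p}$ by \eqref{transl}, it follows
that
\begin{align*}
I_r(z)\le2^{p-1}\left[1+\frac{2t(1-t)}\delta\right]^p\mu(U)
+2^{p-1}\left(\frac{\sqrt NL}\delta\right)^p\beta.
\end{align*}
The points within distance $\delta$ of the top or bottom face occupy at most
the fraction $2\delta$ of $P$, and at these points the square bracket is at
most $3$. The remaining points of $S_\delta$ are within distance $\delta$ of a
lateral face. They occupy at most the fraction
$2(N-1)\delta/L=2(N-1)\delta^{p+1}$ of $P$, and at these points the square
bracket is at most $3/\delta$. Therefore
\begin{align}\label{err}
\frac1{|P|}\int_{S_\delta}I_r(z)\,dz
\le6^pN\delta\mu(U)+(2\sqrt N)^p\delta^{-p(p+1)}\beta.
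\end{align}

\emph{Step 3: The limit $r\to0^+$.}
Every compact subset of $U$ lies in $V_r$ for all small $r$, and $a_r$
converges to $e_N\cdot Du$ in the sense of distributions on $U$. By the lower
semicontinuity of the $L^p$ norm and of the total variation,
\begin{align*}
\liminf_{r\to0^+}\int_{V_r}|a_r|^p\,dx\ge\int_U|e_N\cdot\nu|^p\,d\mu
\ge\mu(U)-p\beta.
\end{align*}
The last step uses $1-|e_N\cdot\nu|^p\le p(1-|e_N\cdot\nu|)\le p|\nu-e_N|$.
Combining this with \eqref{avg}, \eqref{err}, and $C_*\le\kappa\le K_\alpha$
proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{liminf}}\label{s43}

\begin{proof}[Proof of Theorem~\ref{liminf}]
Let $\varepsilon>0$. Since $\mathbb S^{N-1}$ is compact, there are unit vectors
$\theta_1,\ldots,\theta_n$ and a partition of $\Omega$ into Borel sets
$B_1,\ldots,B_n$ such that $|\nu-\theta_i|<\varepsilon$ on $B_i$. By inner
regularity, there are compact sets $F_i\subset B_i$ with
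$\mu(\Omega\setminus\bigcup_iF_i)<\varepsilon$. These sets are disjoint, so
they have disjoint open neighborhoods $U_i\subset\Omega$. Then
\begin{align*}
\sum_{i=1}^n\mu(U_i)\ge\mu(\Omega)-\varepsilon\quad\text{and}\quad
\sum_{i=1}^n\int_{U_i}|\nu-\theta_i|\,d\mu\le\varepsilon\mu(\Omega)+2\varepsilon.
\end{align*}
Apply Proposition~\ref{direction} to each pair $(U_i,\theta_i)$ and sum over
$i$. By Lemma~\ref{basic}(ii),
\begin{align*}
\alpha^pC_*[\mu(\Omega)-\varepsilon]
\le\liminf_{j\to\infty}G_{\lambda_j}(u_j;\Omega)
+cK_\alpha\left\{\delta\mu(\Omega)
+\delta^{-p(p+1)}\varepsilon\,[\mu(\Omega)+2]\right\}.
\end{align*}
Let $\varepsilon\to0^+$, then $\delta\to0^+$, and finally $\alpha\to1^-$. Since
$\mu(\Omega)=\E(u;\Omega)$, this proves the theorem.
\end{proof}

Lemma~\ref{coercive} and Theorems~\ref{limsup} and~\ref{liminf} together give
Theorem~\ref{main}.

\end{document}
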